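\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathbf d}
\newcommand{\kk}{\mathbf k}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathbb Q}

\title[Large genus expansion of super volumes]{A short proof of the large genus expansion of super Weil-Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's theorems on the large genus expansions of super intersection numbers and super Weil-Petersson volumes. The intersection numbers are regarded as linear functionals on holomorphic functions, and each further order of the expansion comes from one division by $\cos u$. A single induction then yields the expansions together with the degree bounds for their coefficients in $n$ and in $\pi^{-1}$. The separating terms are controlled by a comparison with the powers of $\arcsin$.
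\end{abstract}

\maketitle

\section{Introduction}

\subsection{Super Weil-Petersson volumes}
The volumes of moduli spaces of super Riemann surfaces were studied by Stanford-Witten \cite{SW} in connection with JT supergravity. Norbury \cite{N1,N2} expressed them through classes $\Theta_{g,n}\in H^{4g-4+2n}(\overline{\mathcal M}_{g,n},\QQ)$. For $\dd=(d_1,\dots,d_n)\in\mathbb Z_{\ge0}^n$, put $|\dd|=\sum d_i$ and $d_0=g-1-|\dd|$. The \emph{super intersection numbers} are
\[
[\tau_{d_1}\cdots\tau_{d_n}]^\Theta_g=\frac{4^{|\dd|}(2\pi^2)^{d_0}}{d_0!}\prod_{i=1}^n(2d_i+1)!!\int_{\overline{\mathcal M}_{g,n}}\Theta_{g,n}\,\kappa_1^{d_0}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
They are zero if $d_0<0$, in particular in genus zero. Up to the factor $2^{1-g-n}$, the super Weil-Petersson volume with $n$ cusps is $V^\Theta_{g,n}=[\tau_0^n]^\Theta_g$.

\subsection{Earlier work on large genus asymptotics}
For ordinary Weil-Petersson volumes, Mirzakhani \cite{M} found the limits of the basic volume ratios, and Mirzakhani-Zograf \cite{MZ} obtained the expansion to all orders. In the super case the leading term was predicted by Griguolo-Papalini-Russo-Seminara \cite{GPRS}, and Huang \cite{H} proved the full expansion by adapting \cite{MZ}. Taking this expansion as an input, Huang-Liu-Xu \cite{HLX2} showed that its constant is $C=\pi^{-9/2}$. Their argument rests on the uniform asymptotics of Guo-Norbury-Yang-Zagier \cite{GNYZ}.

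The proof in \cite{H} works with one vector $\dd$ at a time. It has to bound every error polynomially in $\dd$, to evaluate moments of the recursion kernel by zeta values, and to sum over $\dd$. Existence, the degree in $n$ and the degree in $\pi^{-1}$ are treated by three inductions, and the separating terms by a fourth.

\subsection{Main results}
We reprove the two main theorems of that paper, \cite[Theorems 1.2 and 1.5]{H}.

\begin{theorem}\label{T1}
Fix $s\ge0$ and let $g\to\infty$.

\textup{(1)} For $n\ge1$ and $\dd\in\mathbb Z_{\ge0}^n$,
\[
\frac{4^{|\dd|}[\tau_{d_1}\cdots\tau_{d_n}]^\Theta_g}{V^\Theta_{g,n}}=1+\sum_{i=1}^s\frac{e^i_{n,\dd}}{g^i}+O(g^{-s-1}),
\]
where $e^i_{n,\dd}\in\QQ[\pi^{-1}]$ has degree at most $2i$.

\textup{(2)} For $n\ge0$,
\begin{align*}
A_{g,n}&:=\frac{\frac\pi2(2g-2+n)V^\Theta_{g,n}}{V^\Theta_{g,n+1}}=1+\sum_{i=1}^s\frac{a^i_n}{g^i}+O(g^{-s-1}),\\
B_{g,n}&:=\frac{4V^\Theta_{g-1,n+2}}{V^\Theta_{g,n}}=1+\sum_{i=1}^s\frac{b^i_n}{g^i}+O(g^{-s-1}),
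\end{align*}
where $a^i_n,b^i_n\in\QQ[n,\pi^{-1}]$ have degree exactly $i$ in $n$ and at most $2i$ in $\pi^{-1}$.
\end{theorem}

\begin{theorem}\label{T2}
There is a constant $0<C<\infty$ such that, for all fixed $n\ge0$ and $s\ge1$,
\[
V^\Theta_{g,n}=C\,\frac{(2g-3+n)!\,\pi^{2g+n}}{2^n\sqrt g}\Big(1+\sum_{i=1}^s\frac{d^i_n}{g^i}+O(g^{-s-1})\Big).
\]
The $d^i_n$ are recursively computable polynomials in $n$ over $\QQ[\pi^{-1}]$, with leading term $(-1)^in^{2i}/(i!\,\pi^{2i})$. The first one is
\begin{equation}\label{d1}
d^1_n=\frac58-\frac n4-\frac1{2\pi}-\frac{(n-1)(n-2)}{\pi^2}.
\end{equation}
\end{theorem}

\begin{remark}
The formula for $d^1_n$ printed in \cite{H} has the same dependence on $n$, but its constant term is $\frac{19}{32}-\frac1{8\pi}-\frac{25}{8\pi^2}$. The calculation in Section \ref{S5} shows that this must be replaced by $\frac58-\frac1{2\pi}-\frac2{\pi^2}$. We claim no priority for the corrected value, since $d_n^1,\dots,d_n^4$ are computed in \cite{HLX2}.
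\end{remark}

Our only inputs are the three exact recursions of Section \ref{S21}, from which \cite{H} also starts. We apply them to holomorphic test functions. The left side of the Stanford-Witten recursion then becomes multiplication by $\cos u$, and it shows that multiples of $\cos u$ contribute only at the next order in $1/g$. Modulo such multiples, a test function is determined by its value at $u=\pi/2$. No sum over $\dd$ has to be estimated or evaluated, and the powers of $\pi^{-1}$ are read off from Taylor coefficients at $0$ and $\pi/2$.

Several ingredients are borrowed. Improving the volume ratios order by order is the scheme of \cite{MZ}. Lemma \ref{L1} is Mirzakhani's argument \cite{M}, used in the super case in \cite{H,HLX2}. The functional form of the recursion is a version of Norbury's topological recursion \cite{N2}, and iterating such equations on holomorphic functions is familiar from random matrices \cite{BG}. Lemma \ref{L2} uses the standard fact that Virasoro constraints are linear in the partition function. Comparisons with a solvable linear recursion occur in \cite{Agg,GNYZ} and, for ordinary volumes, in \cite{W}. Lemma \ref{L3} is deduced from a factorial bound in the same way as in \cite{HLX2}, where that bound is taken from \cite{GNYZ}.

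\smallskip
\noindent\textbf{Notations.} We write $\rho=\pi/2$, $r=1/\rho$, $z=ru$ and $z_i=ru_i$. Let $K=\QQ[r]$, a polynomial ring because $\pi$ is transcendental, and let $K_j$ consist of its elements of degree at most $j$. Implied constants may depend on everything except $g$ and summation indices.

\smallskip
\noindent\textbf{Outlines.} Section \ref{S2} contains the a priori bounds and Section \ref{S3} the induction. Section \ref{S4} computes leading coefficients and finishes Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{S5}.

\section{Basic estimates}\label{S2}

\subsection{Recursion formulae}\label{S21}
Write $1/\cos u=\sum_{L\ge0}\sigma_Lu^{2L}$, so that $\sigma_0=1$ and $\sigma_L>0$. We drop the superscript $\Theta$ and abbreviate $\tau_I=\prod_{i\in I}\tau_{d_i}$. One has $[\tau_0]_1=1/8$ and the following identities.

\smallskip
\noindent\textbf{(I)} (KdV equation, \cite[Proposition 4.1]{HLX1}.) For $g\ge2$ and $n\ge0$,
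\[
[\tau_1\tau_0^{n+1}]_g=V_{g-1,n+4}+6\sum_{h=1}^{g-1}\sum_{k=0}^n\binom nkV_{h,k+2}V_{g-h,n-k+2}.
\]
\textbf{(II)} (Dilaton equation, \cite{N2}, \cite[Proposition 4.2]{HLX1}.) For $2g-2+n>0$,
\[
(2g-2+n)V_{g,n}=\sum_{L\ge0}\frac{(-1)^L\pi^{2L}}{(2L+1)!}[\tau_L\tau_0^n]_g .
\]
\textbf{(III)} (Stanford-Witten recursion, \cite{SW}, \cite[Theorem 2]{N2}, \cite[Theorem A.4]{HLX1}.) For $g,n\ge1$ with $(g,n)\ne(1,1)$, and $S=\{2,\dots,n\}$,
\begin{multline*}
[\tau_{d_1}\tau_S]_g=\sum_{L\ge0}\sigma_L\pi^{2L}\bigg(\sum_{l\in S}(2d_l+1)[\tau_{d_1+d_l+L}\tau_{S\setminus l}]_g\\
+2\sum_{a+b=d_1+L-1}\Big([\tau_a\tau_b\tau_S]_{g-1}+\sum_{h=1}^{g-1}\sum_{I\subset S}[\tau_a\tau_I]_h[\tau_b\tau_{S\setminus I}]_{g-h}\Big)\bigg).
\end{multline*}
By induction on $2g+n$, (III) shows that for $g,n\ge1$ these numbers are nonnegative and $V_{g,n}>0$.

Consider power series $P(u_1,\dots,u_m)$, $m\ge1$, that are odd in each variable. We call $P$ a \emph{test function} if it converges on the polydisc $|u_i|<3\rho$. Define a symmetric linear functional by
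\[
\br{u_1^{2d_1+1}\cdots u_m^{2d_m+1}}_g=\pi^{-2d_0}[\tau_{d_1}\cdots\tau_{d_m}]_g\in\QQ .
\]
It involves only the Taylor coefficients of order at most $2g-2+m$. Put
\[
v_{g,n}=2^n\pi^{2-2g-n}V_{g,n},\qquad \br P_{g,n}=\br{P\,z_{m+1}\cdots z_{m+n}}_g,\qquad E_{g,n}(P)=\frac{\br P_{g,n}}{v_{g,m+n}} .
\]
Then $v_{g,n}=\br{z_1\cdots z_n}_g$ for $n\geq1$, and the three ratios of Theorem \ref{T1} are
\[
E_{g,0}(z_1^{2d_1+1}\cdots z_n^{2d_n+1}),\qquad A_{g,n}=\frac{(2g-2+n)v_{g,n}}{v_{g,n+1}},\qquad B_{g,n}=\frac{v_{g-1,n+2}}{v_{g,n}} .
\]
In particular,
\begin{equation}\label{AB}
B_{g,n}=B_{g,n+1}A_{g-1,n+2}/A_{g,n}.
\end{equation}
Identities (I) and (II) become
\begin{align}
B_{g,n+2}&=E_{g,n+1}(z^3)-6\sum_{h=1}^{g-1}\sum_{k=0}^n\binom nk\frac{v_{h,k+2}\,v_{g-h,n-k+2}}{v_{g,n+2}},\label{KdV}\\
A_{g,n}&=E_{g,n}(\sin u).\label{dil}
\end{align}

For $Q(u_1,\dots,u_m)$ and $2\le l\le m$, let $D_lQ=(\partial Q/\partial u_l)|_{u_1=u_l}$. Displaying only the first argument of $Q$, let
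\[
\Delta Q=\frac{Q(x)-Q(y)}{x-y}-\frac{Q(x)+Q(y)}{x+y},\quad\text{so that}\quad \Delta u_1^{2d+1}=2\!\!\sum_{a+b=d-1}\!\!x^{2a+1}y^{2b+1}.
\]
Both operators send test functions to test functions. For $(g,m+n)\neq(1,1)$, identity (III) becomes
\begin{equation}\label{loop}
\begin{aligned}
\br{Q\cos u_1}_{g,n}={}&\sum_{l=2}^m\br{D_lQ}_{g,n}+nr\br Q_{g,n-1}+\br{\Delta Q}_{g-1,n}\\
&+\sum_{h=1}^{g-1}\sum_{I\subset\{2,\dots,m\}}\sum_{k=0}^n\binom nk\big\langle\br{\Delta Q}^I_{h,k}\big\rangle_{g-h,n-k},
\end{aligned}
\end{equation}
where the inner bracket acts on $x$ and on the $u_l$ with $l\in I$. Indeed, if $Q\cos u_1$ is a monomial, then \eqref{loop} is (III) term by term. By linearity it holds for all power series $Q$ that are odd in each variable. We refer to the last sums in \eqref{KdV} and \eqref{loop} as the \emph{separating sums}.

\subsection{Bounds for ratios and volumes}
Let $\|P\|$ be the sum of the absolute values of the coefficients of $P$ in the variables $z_i$. It is finite for a test function.

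\begin{lemma}\label{L1}
We have $|E_{g,n}(P)|\le\|P\|$ and $0<\rho-\rho^3/6\le A_{g,n}\le\rho$. Moreover $0<B_{g,n}\le1$ for $g,n\ge2$, and $B_{g,0}$, $B_{g,1}$ are bounded.
\end{lemma}

\begin{proof}
By Euler's product, $(1-z^2)/\cos u=\prod_{j\ge1}(1-z^2/(2j+1)^2)^{-1}$ has nonnegative coefficients. For a monomial $M$, take $Q=M(1-z_1^2)/\cos u_1$ in \eqref{loop}. This gives $\br{z_1^2M}_{g,n}\le\br M_{g,n}$, which is also clear in the excluded case. By symmetry, $E_{g,n}(\prod z_i^{2d_i+1})$ is nonincreasing in each $d_i$. It therefore lies in $[0,1]$, and the first claim follows. Since $\rho^2<6$, the series $A_{g,n}=\sum_L(-1)^L\rho^{2L+1}E_{g,n}(z^{2L+1})/(2L+1)!$ alternates with nonincreasing terms, which gives the bounds on $A_{g,n}$. Those on $B_{g,n}$ follow from \eqref{KdV} and \eqref{AB}.
\end{proof}

\begin{lemma}\label{L2}
For $g,n\ge1$ we have $v_{g,n}\le(2g-2+n)!$.
\end{lemma}

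\begin{proof}
For a tuple $\kk=(k_1,\dots,k_n)$ of odd positive integers, possibly empty, put
\[
Z_\chi(\kk)=\sum\prod_J\Big\langle\prod_{i\in J}u_i^{k_i}\Big\rangle_{g_J}.
\]
The sum runs over the partitions of $\{1,\dots,n\}$ into nonempty blocks $J$, with genera $g_J\ge1$ such that $\sum_J(2g_J-2+|J|)=\chi$. Apply (III) to the block of the first entry. With $p=k-1+2L$, we obtain the linear recursion
\[
Z_{\chi+1}(k,\kk)=\frac{\delta_{k,1}}8Z_\chi(\kk)+\sum_{L\ge0}\sigma_L\Big(\sum_lk_lZ_\chi(k_1,\dots,k_l+p,\dots,k_n)+2\sum_{\substack{a+b=p\\a,b\text{ odd}}}Z_\chi(a,b,\kk)\Big).
\]
The first term comes from a one-point block of genus one. The last term accounts for both node terms of (III), because $a$ and $b$ lie either in one block or in two.

Let $\phi=\arcsin t$, so that $\phi'=1/\cos\phi$. We claim that $Z_\chi(\kk)\le(\phi^{|\kk|}\phi')^{(\chi)}(0)$. This is clear if $\chi=0$ or $\kk$ is empty. For the induction step put $D=k+|\kk|$, and count the first term of the recursion with $L=0$. The tuples belonging to a given $L$ have sum $D+2L-1$, and their coefficients add up to at most $\sigma_L(|\kk|+p+\frac18)\le\sigma_L(D+2L)$. The claim for $\chi+1$ now follows from
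\[
\sum_{L\ge0}\sigma_L(D+2L)\phi^{D+2L-1}\phi'=(\phi^D/\cos\phi)'=(\phi^D\phi')'.
\]
The Taylor coefficients of $\phi'$ lie in $[0,1]$, and those of $\phi$ are nonnegative with sum $\rho$. Hence $\rho^nv_{g,n}\le Z_\chi(1,\dots,1)\le\rho^n\chi!$ for $\chi=2g-2+n$.
\end{proof}

\subsection{The tail of a separating sum}

\begin{lemma}\label{L3}
Given $n_1,n_2,N,s\ge1$, for every sufficiently large fixed $H$,
\[
\sum_{h=H}^{g-H}v_{h,n_1}v_{g-h,n_2}=O(g^{-s}v_{g,N}).
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $h\le g/2$. Since $A$ is bounded above and below, passing to $(n_1,n_2,N)=(2,3,3)$ costs a power of $g$ that does not depend on $H$. Lemma \ref{L1} gives $2g(2g-1)v_{g-1,3}\le\rho^2v_{g-1,5}\le\rho^2v_{g,3}$. Iterating this and using $v_{h,2}\le(2h)!$, we get for $H\le h\le g/2$
\[
\frac{v_{h,2}\,v_{g-h,3}}{v_{g,3}}\le\rho^{2h}\binom{2g}{2h}^{-1}\le\Big(\frac{\rho h}g\Big)^{2h}\le\Big(\frac{\rho h}g\Big)^{2H}\Big(\frac\pi4\Big)^{2(h-H)}.
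\]
As $\pi<4$, the sum over $h$ is $O(g^{-2H})$.
\end{proof}

\section{Existence and polynomiality of the expansions}\label{S3}

\subsection{Weights}

\begin{definition}
A holomorphic function on the polydisc $|u_i|<3\rho$ has \emph{weight} $\delta\in\mathbb Z_{\ge0}$ if, at each point of $\{0,\rho\}^m$ and for each $i$, its Taylor coefficients of total order $i$ lie in $K_{i+\delta}$.
\end{definition}

Weight $\delta$ implies every larger weight, and weights add under multiplication. The functions $z$ and $\sin u$ have weight $0$.

\begin{lemma}\label{L4}
Let $P$ be a test function of weight $\delta$ in $m$ variables.

\textup{(1)} $D_lP$ and $\Delta P$ have weight $\delta+1$.

\textup{(2)} $P=P(\rho,\dots,\rho)z_1\cdots z_m+\sum_{l=1}^mQ_l\cos u_l$ with test functions $Q_l$ of weight $\delta+1$.

\textup{(3)} Applying $\br\cdot_{h,k}$ to $m_1<m$ of the variables of $P$ gives a test function of weight $\delta+2h-2+m_1+k$.
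\end{lemma}

\begin{proof}
Setting a variable equal to $\rho$ or to another variable preserves the weight, and differentiation raises it by one. Division by $f\in\{\cos u_l,\ x-y,\ x+y\}$ also raises it by one, provided the quotient is holomorphic. Indeed, at a point where $f\ne0$, the coefficients of order $i$ of $1/f$ lie in $K_{i+1}$. At a point where $f=0$, it is a rational linear form times a unit with rational coefficients. There the coefficients of order $i$ of the quotient are rational combinations of those of order at most $i+1$ of the dividend. This proves (1).

The function $P-z_1P|_{u_1=\rho}$ vanishes at $u_1=\pm\rho$. These are the only zeros of $\cos u_1$ in the disc, and they are simple, so the function is divisible by $\cos u_1$. Repeating this with the other variables proves (2). The functional in (3) is $r^k$ times a rational combination of Taylor coefficients at $0$ of order at most $2h-2+m_1$, which proves (3).
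\end{proof}

\subsection{The induction}

\begin{definition}
Let $\EE^\delta_s$ be the set of families $f_{g,n}$ such that, for each fixed $n\ge0$,
\[
f_{g,n}=\sum_{0\le i<s}c_i(n)g^{-i}+O(g^{-s}),
\]
where $c_i$ is a polynomial of degree at most $i$ with coefficients in $K_{2i+\delta}$.
\end{definition}

This is a $\QQ$-vector space, stable under $(g,n)\mapsto(g-h,n+k)$ for $h,k\ge0$, and $\EE_s^\delta\EE_s^{\delta'}\subset\EE_s^{\delta+\delta'}$. The space $\EE^0_s$ contains $g/(2g+n+c)$ for $c\in\mathbb Z$. If $s\ge1$ and $f\in\EE_s^0$ has $c_0=1$, then $1/f\in\EE_s^0$.

\begin{proposition}\label{P}
For every $s\ge0$ we have $A,B\in\EE^0_s$, and $E(P)\in\EE^\delta_s$ for every test function $P$ of weight $\delta$. The constant terms are $1$, $1$ and $P(\rho,\dots,\rho)$.
\end{proposition}

\begin{proof}
The case $s=0$ is Lemma \ref{L1}. Assume the statement for $s$.

\smallskip
\noindent\textbf{Step 1.} By a \emph{term of order $j$} we mean a family
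\[
T_{g,n}=\binom nk\frac{\br R_{g-h,n-k}}{v_{g,m+n}}\qquad(\text{zero for }n<k),
\]
where $h,k\ge0$, $R$ is a test function in $m'$ variables, $j=2h+k+m-m'\ge\max(k,1)$, and $R$ has weight $\delta+2j$. By telescoping,
\begin{equation}\label{tel}
\frac{\br R_{g-h,n}}{v_{g,m+k+n}}=E_{g-h,n}(R)\prod_{l=0}^{j-1}\frac{A_{g-h,m'+n+l}}{2g-2h-2+m'+n+l}\prod_{l=0}^{h-1}B_{g-l,m+k+n+2l}.
\end{equation}
So the induction hypothesis gives
\begin{equation}\label{term}
T_{g,n}=\binom nkg^{-j}f_{g,n-k}\qquad\text{with }f\in\EE_s^{\delta+2j}.
\end{equation}
Since $j\ge\max(k,1)$, it follows that $T\in\EE^\delta_{s+1}$ and $T=O(g^{-j})$.

\smallskip
\noindent\textbf{Step 2.} Let $Q$ be a test function of weight $\delta+1$, and divide \eqref{loop} by $v_{g,m+n}$. The functions $D_lQ$, $rQ$ and $\Delta Q$ have weight $\delta+2$, so the first line consists of terms of order $1$.

Fix $n$. By Lemmas \ref{L1} and \ref{L3}, the part $H\le h\le g-H$ of the separating sum is $O(g^{-s-1})$ for large $H$. Since $\Delta Q$ is symmetric in $x$ and $y$, the rest is twice the part $h<H$. There each summand is a term of order $j=2h+k+|I|\ge k+2$, because $R=\br{\Delta Q}^I_{h,k}$ has $m-|I|$ variables and has weight $\delta+j+1$ by Lemma \ref{L4}(3). The summands with $j>s$ are $O(g^{-s-1})$. Those with $j\le s$ form a finite list that does not depend on $n$. Hence $E(Q\cos u_1)\in\EE^\delta_{s+1}$, with constant term $0$. By symmetry the same holds with any $u_l$ in place of $u_1$.

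\smallskip
\noindent\textbf{Step 3.} Lemma \ref{L4}(2) gives $E(P)=P(\rho,\dots,\rho)+\sum_lE(Q_l\cos u_l)\in\EE^\delta_{s+1}$. By \eqref{dil}, $A\in\EE^0_{s+1}$ with constant term $1$. The separating sum in \eqref{KdV} is handled as in Step 2, with $\delta=0$. Its summands with $h<H$ are terms of order $2h+k$, for which $m=m'=2$ and $R=v_{h,k+2}z_1z_2$ has weight $k+2$. So the family $B_{g,n+2}$ lies in $\EE^0_{s+1}$, with constant term $1$. Two applications of \eqref{AB} give the same for $B_{g,n}$.
\end{proof}

Each step computes the coefficients at level $s+1$ from finitely many coefficients at level $s$, so the proof is also an algorithm.

\section{Leading coefficients}\label{S4}

\subsection{Coefficients of $1/g$}
For $f$ holomorphic near $\rho$, put
\[
\Lambda_Nf=f(\rho)-\frac1{4g}\big(f''(\rho)+2(N-1)rf'(\rho)\big).
\]

\begin{lemma}\label{L5}
Let $P$ be a test function of some weight in $m$ variables, and let $f(u)=P(u,\dots,u)/z^m$. Then $E_{g,n}(P)=\Lambda_{m+n}f+O(g^{-2})$.
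\end{lemma}

\begin{proof}
By \eqref{tel}, a term of order $1$ equals $\binom nkR(\rho,\dots,\rho)/(2g)+O(g^{-2})$. The separating sum in \eqref{loop} contributes $O(g^{-2})$. On the diagonal, $\Delta Q=\partial_1Q-Q/u$. Thus, with $q(u)=Q(u,\dots,u)$,
\[
E_{g,n}(Q\cos u_l)=\frac{q'(\rho)+(n-1)rq(\rho)}{2g}+O(g^{-2}).
\]
For the $Q_l$ of Lemma \ref{L4}(2), the diagonal restrictions add up to $z^m(f-f(\rho))/\cos u$. At $\rho$ this function has value $-f'(\rho)$ and derivative $-\frac12f''(\rho)-mrf'(\rho)$.
\end{proof}

By \eqref{KdV}, $B_{g,n}=\Lambda_n(z^2)+O(g^{-2})$ for $n\ge2$, and hence for all $n$, since $b_n^1$ is a polynomial. Taking also $f=z^{2|\dd|}$ and $f=\sin u/z$, we recover the values of \cite{H}:
\begin{equation}\label{first}
e^1_{n,\dd}=-r^2|\dd|\big(|\dd|+n-\tfrac32\big),\qquad a^1_n=\tfrac14+\tfrac12(n-1)r^2,\qquad b^1_n=-\big(n-\tfrac12\big)r^2 .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
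Monomials in the $z_i$ have weight $0$. So Proposition \ref{P} gives every assertion except that the degree in $n$ is exactly $i$.

For a family with coefficients $c_i(n)$, put $\bar f=\sum_i([n^i]c_i)\,t^i\in K[[t]]$. This operation respects sums and products, and it is unchanged by shifts of $g$ and $n$. By \eqref{term}, it kills every term with $j>k$. For a test function $p$ of weight $\delta$ in one variable, write
\begin{equation}\label{Xi}
p=p(\rho)\sin u+(\Xi p)\cos u .
\end{equation}
As in Lemma \ref{L4}, $\Xi p$ is a test function of weight $\delta+1$. Put $\theta=t/(2+t)$. Then \eqref{KdV}--\eqref{loop} and \eqref{tel} give
\[
\bar B=\bar E(z^3),\qquad \bar E(p)=\bar A\,\big(p(\rho)+r\theta\,\bar E(\Xi p)\big).
\]
For $p=z^\alpha$ with $\alpha$ odd, we have $\Xi p(\rho)=-\alpha r$ and $\Xi^2p(\rho)=\frac12+\binom\alpha2r^2$. Three iterations yield
\[
\bar E(z^\alpha)\equiv\bar A\big(1-\alpha r^2\theta\bar A+\tfrac12r^2\theta^2\bar A^2\big)\pmod{r^3}.
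\]
Since $\bar E(z)=1$, we conclude that, modulo $r^3$,
\[
\bar A\equiv1+\tfrac12r^2\big(1-(1+t/2)^{-2}\big),\qquad \bar B\equiv1-2r^2\big(1-(1+t/2)^{-1}\big).
\]
No coefficient of either series vanishes. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

\subsection{The expansion}
Put $X_{g,n}=\sqrt g\,v_{g,n}/(2g-3+n)!$. Then
\begin{equation}\label{X}
\frac{X_{g,1}}{X_{g-1,1}}=\frac{\sqrt{g/(g-1)}}{A_{g-1,1}A_{g-1,2}B_{g,1}},\qquad X_{g,n+1}=\frac{X_{g,n}}{A_{g,n}}.
\end{equation}
By Theorem \ref{T1}, the logarithm of the first ratio has an asymptotic expansion $\sum_{i\ge1}\lambda_ig^{-i}$ with $\lambda_i\in K$. By \eqref{first}, $\lambda_1=\frac12-a^1_1-a^1_2-b^1_1=0$. Hence $X_{g,1}$ converges to a positive limit, which we call $\pi^2C$. The tails $\sum_{h>g}h^{-i}$ have expansions in $1/g$ with rational coefficients, by the Euler-Maclaurin formula. So $\log(X_{g,1}/\pi^2C)$ has an expansion over $K$ that begins with $-\lambda_2/g$.

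The coefficient of $g^{-i}$ in $\log A_{g,n}$ is a polynomial in $n$ over $K$ of degree at most $i$. Summing the logarithm of the second relation in \eqref{X} over $n$ gives, for all $n\ge0$,
\[
\log\frac{X_{g,n}}{\pi^2C}\sim\sum_{i\ge1}\frac{\ell_i(n)}{g^i},\qquad\ell_i\in K[n],\quad\deg\ell_i\le i+1,
\]
and by \eqref{first},
\begin{equation}\label{l1}
d^1_n=\ell_1(n)=-\lambda_2-\frac{n-1}4-\frac{(n-1)(n-2)}{\pi^2}.
\end{equation}
Exponentiating gives the asserted expansion. A product $\ell_{i_1}\cdots\ell_{i_k}$ with $i_1+\dots+i_k=i$ has degree at most $i+k$. So in $d^i_n$ only $\ell_1^i/i!$ reaches degree $2i$, and the leading term is as stated.

\subsection{The value of $d^1_n$}
It remains to find $\lambda_2$. Let $p=z$ or $z^3$, and put $\xi=\Xi p$ and $\nu=n-1\ge0$. The only separating terms of order $2$ in \eqref{loop} have $h\in\{1,g-1\}$ and no extra point on the genus one side. For them $R(y)=\frac18\partial_x\Delta\xi(0,y)=(\xi(y)-y\xi'(0))/(4y^2)$. Hence \eqref{Xi}, \eqref{dil} and \eqref{loop} give
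\[
\frac{\br p_{g,n}}{v_{g,n}}=2g-2+n+nrE_{g,n-1}(\xi)+B_{g,n}E_{g-1,n}(\Delta\xi)+\frac{R(\rho)}g+O(g^{-2}).
\]
Leibniz's rule gives $\Lambda_n(z^2)\Lambda_{n+2}f=\Lambda_n(z^2f)+O(g^{-2})$. So by Lemma \ref{L5}, the two terms containing $E$ add up to $\Lambda_n(\xi'+\nu\xi/u)+O(g^{-2})$. Write $\xi=-\sum_i\xi_i(u-\rho)^i$. Then, up to $O(g^{-2})$,
\begin{multline*}
\frac{\br p_{g,n}}{v_{g,n}}=2g-2+n-\xi_1-\nu r\xi_0\\
+\frac1{2g}\Big(3\xi_3+3\nu r\xi_2+\nu(\nu-1)r^2(\xi_1-r\xi_0)-\frac{r^2\xi_0+r\xi'(0)}2\Big).
\end{multline*}

For $p=z$ we have $(\xi_0,\dots,\xi_3)=(r,\frac12,\frac r6,\frac1{24})$ and $\xi'(0)=r-1$. Therefore
\begin{equation}\label{second}
\frac{v_{g,n+1}}{v_{g,n}}=2g+\nu-\frac32-\nu r^2+\frac1{2g}\Big(\frac18+\frac{r-r^3}2+\frac{(\nu^2-1)r^2}2-\nu(\nu-1)r^4\Big)+O(g^{-2}).
\end{equation}
Put $w=2g-\frac32$, and multiply the cases $n=1,2,3$ of \eqref{second} in genus $g-1$:
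\[
\frac{v_{g-1,4}}{v_{g-1,1}}=(w-1)(w-2)\Big(w-3r^2+\frac1{2g}\Big(\frac38+\frac{3r}2-\frac{3r^3}2\Big)+O(g^{-2})\Big).
\]

For $p=z^3$ we have $\xi_0=3r$, $\xi_1=\frac12+3r^2$, $\xi_3=\frac1{24}+\frac{r^2}2$ and $\xi'(0)=-1$, and we take $n=1$. By \eqref{KdV}, $v_{g-1,4}=\br{z^3}_{g,1}-12v_{1,2}v_{g-1,2}+O(g^{-2}v_{g,1})$, where $v_{1,2}=r^2/8$. Thus
\[
\frac{v_{g-1,4}}{v_{g,1}}=w-3r^2+\frac1{2g}\Big(\frac18+\frac r2-\frac{3r^3}2\Big)+O(g^{-2}).
\]

The quotient of the last two displays is
\[
\frac{v_{g,1}}{v_{g-1,1}}=(w-1)(w-2)+\frac14+r+O(g^{-1})=(2g-3)^2+r+O(g^{-1}).
\]
Consequently
\[
\frac{X_{g,1}}{X_{g-1,1}}=\sqrt{\frac g{g-1}}\;\frac{2g-3}{2g-2}\Big(1+\frac r{4g^2}+O(g^{-3})\Big),
\]
so $\lambda_2=\frac r4-\frac38$. Now \eqref{l1} gives \eqref{d1}. \qed

\end{document}
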